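\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Exact oracle inequalities with optimal remainder for nonparametric heteroscedastic regression models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
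An adaptive procedure is proposed for heteroscedastic regression with unknown noise variances and only four finite noise moments. It satisfies an oracle inequality with leading constant one, for every regression function and every finite family of weighted least squares estimators. The remainder is logarithmic in the size of the family and is shown to be of minimax order.
\end{abstract}

\section{Introduction}

Consider the regression model
\begin{equation}\label{model}
y_l=S(x_l)+\sigma_l\xi_l,\qquad x_l=l/n,\quad 1\le l\le n,
\end{equation}
in which the function $S$ and the volatility coefficients $\sigma_l$ are unknown, and the $\xi_l$ are i.i.d., centered, with unit variance and finite fourth moment. We are given $\nu$ weighted least squares estimators $\wh S_\lambda$, $\lambda\in\Lambda$, in the trigonometric basis. The problem is to estimate $S$ almost as well as the best of them.

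Galtchouk and Pergamenshchikov \cite{GP} treated this problem by penalized selection. Let $\sigma_*$ bound the noise variances, let $\varsigma_n$ be their average and let $v_n$ be the largest sum of weights in $\Lambda$. Theorem~2.1 of \cite{GP} bounds the quadratic risk by $1+O(\rho)$ times the best risk in the family, plus a remainder which contains the terms
\begin{equation}\label{old}
\frac1n\Big(\frac{\sigma_*\nu}{\rho}+\frac{\sigma_*\nu v_n}{\sqrt n}+v_n\E|\wh\varsigma_n-\varsigma_n|\Big).
\end{equation}
Here $0<\rho<1/3$ is a tuning parameter and $\wh\varsigma_n$ is a preliminary estimator, whose error is controlled in \cite{GP} when $S$ is smooth. Inequalities of this form were later obtained in other models, see for example \cite{KP}.

More is known for light-tailed noise. After the work of Kneip \cite{Kn} on ordered smoothers, inequalities with leading constant one and remainder of order $(\ln\nu)/n$ were proved for Gaussian noise in \cite{LB} and, in the heteroscedastic case, in \cite{DS}. The closest result to ours is due to Bellec \cite{Be} (see also \cite{DRXZ}). It gives this remainder for general affine estimators under Gaussian or sub-Gaussian noise, when the variance is known or suitably estimated. Ordered families are studied further in \cite{BY} and convex aggregation in \cite{Pe2}, again for light tails. An unknown variance is treated in \cite{AB,BGH,Gi} for homoscedastic Gaussian noise. Under moment conditions alone, the bounds known to us for arbitrary finite families, such as \cite{Ba,Pe1} and \eqref{old}, grow polynomially with $\nu$.

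In this paper we keep the assumptions of \cite{GP} and construct an estimator, depending only on the observations and on $\Lambda$, for which
\begin{equation}\label{new}
\E\|\wh S_*-S\|_n^2\le\min_{\lambda\in\Lambda}\E\|\wh S_\lambda-S\|_n^2
+\frac{C_*\sigma_*}{n}\Big(1+\ln\nu+\frac{v_n^2}{n}\Big).
\end{equation}
The constant $C_*$ depends only on $\E\xi_1^4$. No variance estimator is used, and $S$ is arbitrary. We also prove that no estimator can improve the order of this remainder, even for Gaussian noise. Thus $\ln\nu$ remains the price of aggregation under four moments, and $v_n^2/n$ is the price of not knowing the variances.

The main new tool is the maximal inequality \eqref{quad} for quadratic forms in the Fourier coefficients of the noise. It has the order of the Gaussian bound for families of any size, although the individual forms have only polynomial tails. The second new ingredient is a final step of the procedure, which moves the estimator towards the data by an amount computed from the residuals.

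Section~2 describes the procedure and states the upper and lower bounds. Section~3 shows that for $S$ in a Sobolev ball the term $v_n^2/n$ can be removed. Section~4 contains the proofs of the theorems, and the Appendix those of the maximal inequalities and auxiliary lemmas.

\section{Oracle inequality}

Throughout, $n\ge3$ is odd and
\begin{equation}\label{mom}
\E\xi_1=0,\qquad \E\xi_1^2=1,\qquad \E\xi_1^4=\xi^*<\infty .
\end{equation}
The coefficients $\sigma_l$ are positive, possibly random, independent of $(\xi_l)$, and
\begin{equation}\label{vol}
\max_{1\le l\le n}\sigma_l^2\le\sigma_*
\end{equation}
for a nonrandom $\sigma_*$. Neither $\xi^*$ nor $\sigma_*$ is known. We put $\varsigma_n=n^{-1}\sum_l\sigma_l^2$.

Functions are identified with their values on the design, and $Y=(y_1,\dots,y_n)'$. We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the Euclidean product and norm, $|\cdot|_q$ for the $\ell_q$ norm, $(f,g)_n=\la f,g\ra/n$ and $\|f\|_n^2=(f,f)_n$. Let
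\[
\phi_1=1,\qquad \phi_{2k}(x)=\sqrt2\cos(2\pi kx),\qquad \phi_{2k+1}(x)=\sqrt2\sin(2\pi kx).
\]
As $n$ is odd, $\phi_1,\dots,\phi_n$ are orthonormal for $(\cdot,\cdot)_n$. The estimator with weights $\lambda\in[0,1]^n$ is
\[
\wh S_\lambda=\sum_{j=1}^n\lambda(j)\,(Y,\phi_j)_n\,\phi_j .
\]
Let $\Lambda\subset[0,1]^n$ have $\nu$ elements. Set $\tr\lambda=\sum_j\lambda(j)$ and
\begin{equation}\label{p}
v_n=\max_{\lambda\in\Lambda}\tr\lambda,\qquad p=2+\ln\nu+v_n^2/n .
\end{equation}

The procedure has three steps, in which $0/0=0$ and $\one=(1,\dots,1)'$. First we replace each $\lambda\in\Lambda$ by
\begin{equation}\label{bar}
\bar\lambda=\lambda+\frac{v_n-\tr\lambda}{n-\tr\lambda}\,(\one-\lambda)\in[0,1]^n .
\end{equation}
All these vectors have trace $v_n$. Mallows' penalty is therefore the same for all of them and need not be estimated. This is a variant of the nil-trace estimators of Li \cite{Li}.

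Next we apply $Q$-aggregation \cite{Ri,DRZ,Be}. Let $\wh w$ minimize, over probability vectors $w$ on $\Lambda$, the convex function
\begin{equation}\label{J}
J_n(w)=\Big\|Y-\sum_\lambda w_\lambda\wh S_{\bar\lambda}\Big\|_n^2+\sum_\lambda w_\lambda\|Y-\wh S_{\bar\lambda}\|_n^2 .
\end{equation}
If there are several minimizers we take the one of least norm. Put $\wt\lambda=\sum_\lambda\wh w_\lambda\bar\lambda$, and let $Z=Y-\wh S_{\wt\lambda}\in\bbr^n$ be the vector of residuals.

Finally, define a norm on $\bbr^n$ by
\begin{equation}\label{N}
N(z)=\min_{u\in\bbr^n}\big(|z-u|+p^{1/4}|u|_4\big)\le\min\big(|z|,\,p^{1/4}|z|_4\big),
\end{equation}
and set
\begin{equation}\label{est}
\wh t=\frac{N(Z)^2}{16|Z|^2}\le\frac1{16},\qquad
\wh\lambda=\wt\lambda+\wh t\,(\one-\wt\lambda),\qquad \wh S_*=\wh S_{\wh\lambda}.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{mom} and \eqref{vol}. There is a constant $C_*$, depending only on $\xi^*$, such that the estimator \eqref{est} satisfies \eqref{new} for every odd $n\ge3$, every finite $\Lambda\subset[0,1]^n$ and every function $S$.
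\end{theorem}

\begin{remark}
The proof gives $C_*\le\exp(C(\xi^*)^3)$ with an absolute $C$. We do not claim that this dependence on $\xi^*$ is optimal. The dependence on the other parameters is, by the next theorem.
\end{remark}

\begin{theorem}\label{T2}
Let $1\le v\le n$ and $\nu\ge2$ be integers with $\ln\nu\le v\ln(\e n/v)$, and let the $\xi_l$ be standard Gaussian. There is a set $\Lambda\subset\{0,1\}^n$, with at most $\nu$ elements and $v_n\le v$, such that for every estimator $\wt S$
\[
\sup\Big(\E\|\wt S-S\|_n^2-\min_{\lambda\in\Lambda}\E\|\wh S_\lambda-S\|_n^2\Big)\ge\frac{\sigma_*}{256\,n}\Big(\ln\nu+\frac{v^2}{n}\Big).
\]
The supremum is over all $S$ and over the two cases $\sigma_l^2\equiv\sigma_*$ and $\sigma_l^2\equiv\sigma_*/4$.
\end{theorem}

\begin{remark}
Lower bounds of order $\ln\nu$ are classical, see \cite[Proposition~2.1]{Be}. The point here is the joint dependence on $\nu$ and $v$. The restriction on $\nu$ is natural, because the excess risk stops growing beyond it. Indeed, if $\tr\lambda\le v$, then the numbers $1-(1-\lambda(j))^2$ lie in $[0,1]$ and have sum at most $2v$. So the projection on the $\min(2v,n)$ largest Fourier coefficients of $S$ has no more bias than $\wh S_\lambda$, and its variance is at most $2v\sigma_*/n$. Theorem~\ref{T1} may then be applied to the family of all projections of this rank. Hence, for fixed $\xi^*\ge3$ and all integers $\nu\ge2$, $1\le v\le n$, the minimax excess risk for the worst $\Lambda$ is of exact order
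\[
\frac{\sigma_*}{n}\Big(\min\big(\ln\nu,\ v\ln(\e n/v)\big)+\frac{v^2}{n}\Big).
\]
\end{remark}

When $v_n$ is much larger than $\sqrt n$ and the variances are known or well estimated, one may prefer a bound of the form \eqref{old}. Given any estimator $\wh\varsigma_n$, let $\check w$ minimize
\begin{equation}\label{J2}
\Big\|Y-\sum_\lambda w_\lambda\wh S_\lambda\Big\|_n^2+\sum_\lambda w_\lambda\Big(\|Y-\wh S_\lambda\|_n^2+\frac{4\wh\varsigma_n\tr\lambda}{n}\Big)
\end{equation}
and put $\check S=\sum_\lambda\check w_\lambda\wh S_\lambda$. This is the aggregate of \cite{Be} with a plug-in variance.

\begin{theorem}\label{T3}
Assume \eqref{mom} and \eqref{vol}. There is an absolute constant $C$ such that, for all $S$ and all $0<\rho\le1$,
\begin{align*}
\E\|\check S-S\|_n^2\le{}&(1+\rho)\min_{\lambda\in\Lambda}\E\|\wh S_\lambda-S\|_n^2\\
&+\frac{C\xi^*\sigma_*(1+\ln\nu)}{\rho\,n}+\frac{2v_n}{n}\,\E|\wh\varsigma_n-\varsigma_n| .
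\end{align*}
\end{theorem}

In comparison with Theorem~2.1 of \cite{GP}, $\nu$ is replaced by $\ln\nu$ for all values of $v_n$. The term $\nu v_n/\sqrt n$ and the quantities $u_{1,n},u_{2,n}$ of that theorem disappear, and the estimator does not depend on $\rho$.

As an example, take the grid of Pinsker weights used in \cite[Section~2]{GP}, for which $\nu=O(\ln^{5/2}n)$ and $v_n=O((n\ln n)^{1/3})$. The bound of \cite{GP} has leading constant $1+O(\rho)$ and a remainder at least of order $\ln^{5/2}n/(\rho n)$, for smooth $S$. Theorem~\ref{T1} gives leading constant one and remainder $O(\ln\ln n/n)$, for every $S$.

\section{Oracle inequality for $S\in W^k_r$}

For $k\ge1$ and $r>0$, let $W_r^k$ be the set of $1$-periodic, $k$ times differentiable functions with $\sum_{j=0}^k\int_0^1(S^{(j)}(x))^2dx\le r$. Both parameters are unknown. Let $d=\lceil\sqrt n\,\rceil$, and let $\wh S_{**}$ be the estimator \eqref{est} built from the truncated weights $(\lambda(j)1_{\{j\le d\}})_j$, $\lambda\in\Lambda$.

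\begin{theorem}\label{T4}
Assume \eqref{mom} and \eqref{vol}. For every finite $\Lambda\subset[0,1]^n$ and every $S\in W^k_r$,
\[
\E\|\wh S_{**}-S\|_n^2\le\min_{\lambda\in\Lambda}\E\|\wh S_\lambda-S\|_n^2+\frac{C_*\sigma_*(5+\ln\nu)+r/4}{n}.
\]
\end{theorem}

\begin{remark}
Unlike Theorem~3.2 of \cite{GP}, this bound involves $\Lambda$ only through $\ln\nu$. On $W^1_r$ the term $\ln\nu$ cannot be reduced as long as
\[
1\le\log_2\nu\le\min\big(n,(nr/(22\sigma_*))^{1/3}\big).
\]
Indeed, take $m=1$ and $k=\lfloor\log_2\nu\rfloor$ in the first construction of Section~\ref{S.low}. The functions used there satisfy $\int_0^1(S^2+\dot S^2)\le22\sigma_*k^3/n\le r$.
\end{remark}

\section{Proofs}

We condition on $\sigma=(\sigma_1,\dots,\sigma_n)'$. Since $\E\min\le\min\E$, it suffices to treat nonrandom $\sigma$. The letter $C$ denotes absolute constants, and products of vectors are taken coordinatewise.

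The matrix $F$ with entries $F_{jl}=\phi_j(x_l)/\sqrt n$ is orthogonal, and $F_{jl}^2\le2/n$. Put
\[
f=(S(x_l))_l,\quad \ve=(\sigma_l\xi_l)_l,\quad \theta=Ff,\quad \zeta=F\ve,\quad A_\lambda=F'\diag(\lambda)F .
\]
Then $\wh S_\lambda=A_\lambda Y$ on the design. Write $\varsigma=\varsigma_n$ and $\varsigma_{j,n}=\E\zeta_j^2\le\min(2\varsigma,\sigma_*)$. The risk of $\wh S_\lambda$, multiplied by $n$, is
\begin{equation}\label{R}
R(\lambda)=\sum_j(1-\lambda(j))^2\theta_j^2+\sum_j\lambda^2(j)\varsigma_{j,n}.
\end{equation}
We also set
\begin{gather*}
m_4=\frac1n\sum_l\E\ve_l^4=\frac{\xi^*|\sigma|_4^4}{n}\le\xi^*\sigma_*\varsigma,\\
H=\diag\Big(\frac{\theta_j}{\sqrt{\theta_j^2+\varsigma}}\Big),\qquad h=\tr H^2\le n .
\end{gather*}
Since $\varsigma H_{jj}^2=\min_a((1-a)^2\theta_j^2+\varsigma a^2)$, for every $\mu\in\bbr^n$ we have
\begin{equation}\label{h}
\varsigma h\le|A_\mu f-f|^2+\varsigma|\mu|^2 .
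\end{equation}

Let $p\ge2$ and $L\ge1$ be arbitrary, and let $\Gamma\subset\bbr^n$ have at most $\e^p$ elements. It is proved in the Appendix that
\begin{equation}\label{lin}
\E\max_{\gamma\in\Gamma}\big(\la H\zeta,\gamma\ra-|\gamma|^2\big)\le C\e^L\sigma_*p+Ch\sqrt{\frac{p\,m_4}{nL}}
\end{equation}
and, if $\Gamma\subset[-1,1]^n$, that
\begin{equation}\label{quad}
\E\max_{\gamma\in\Gamma}\Big(\sum_j\gamma_j(\zeta_j^2-\varsigma)-\frac{\varsigma|\gamma|^2}{24}\Big)\le C\xi^*\sigma_*p .
\end{equation}
For $\Gamma\subset[-1,1]^n$ define
\[
\cM=\max_{\gamma\in\Gamma}\Big(2\la\ve,A_\gamma Y\ra-2\varsigma\tr\gamma-\frac14|A_\gamma Y|^2\Big).
\]
The expression under the maximum equals
\[
\sum_j\Big(2\gamma_j-\frac{\gamma_j^2}2\Big)\theta_j\zeta_j+\sum_j\Big(2\gamma_j-\frac{\gamma_j^2}4\Big)(\zeta_j^2-\varsigma)-\frac14\sum_j\gamma_j^2(\theta_j^2+\varsigma).
\]
The coefficients in the first two sums are at most $3|\gamma_j|$ in absolute value. We assign half of the last sum to each of them. Then we apply \eqref{lin} to the vectors with coordinates $(2\gamma_j-\gamma_j^2/2)(\theta_j^2+\varsigma)^{1/2}/72$, and \eqref{quad} to those with coordinates $(2\gamma_j-\gamma_j^2/4)/3$. This gives
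\begin{equation}\label{M}
\E\cM\le C(\xi^*+\e^L)\sigma_*p+Ch\sqrt{\frac{p\,m_4}{nL}} .
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}

Here $p$ is given by \eqref{p}, so that $v_n\le\sqrt{np}$. Let $\lambda_0$ minimize $R$ on $\Lambda$, and put $\mu=\bar\lambda_0$, $A=A_\mu$. The coefficient in \eqref{bar} is at most $v_n/n$, so
\[
0\le\mu^2(j)-\lambda_0^2(j)\le\frac{v_n}{n}\,(\mu(j)+\lambda_0(j)).
\]
Passing from $\lambda_0$ to $\mu$ does not increase the first sum in \eqref{R}. Therefore
\begin{equation}\label{Rmu}
R(\mu)\le R(\lambda_0)+4\varsigma v_n^2/n .
\end{equation}
We use $\cM$ with $\Gamma=\{\bar\lambda-\mu:\lambda\in\Lambda\}$. These vectors have trace zero, and $\cM\ge0$ because $0\in\Gamma$. Put
\begin{gather*}
b=Af-f,\qquad g=AY-f=b+A\ve,\qquad Z_0=Y-AY=\ve-g,\\
G_\lambda=A_{\bar\lambda-\mu}Y,\qquad G=\sum_\lambda\wh w_\lambda G_\lambda,\qquad \cG=\sum_\lambda\wh w_\lambda|G_\lambda|^2\ge|G|^2 .
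\end{gather*}
Then $Z=Z_0-G$. We write $t$ for $\wh t$.

\medskip\noindent\emph{Step 1: a pathwise bound.}
We start with the usual argument for $Q$-aggregation \cite[Proposition~3.2]{Be}. At the mixture of $\wh w$ and the point mass at $\lambda_0$, with weights $s$ and $1-s$, the function $nJ_n$ equals
\[
2|Z_0|^2-4s\la Z_0,G\ra+s^2|G|^2+s\cG .
\]
Its derivative at $s=1$ is nonpositive, so
\begin{equation}\label{D}
D:=|Z_0|^2-|Z|^2=2\la Z_0,G\ra-|G|^2\ge\cG/2 .
\end{equation}
On the design $\wh S_*-S=\ve-(1-t)Z$. Expanding the square gives
\begin{align}\nonumber
n\|\wh S_*-S\|_n^2={}&|g|^2+2t\big(\la g,\ve\ra-|g|^2\big)+t^2|Z|^2\\
&+2(1-t)\la\ve,G\ra-(1-2t)D .\label{id}
\end{align}
By the definition of $\cM$, we have $2(1-t)\la\ve,G\ra\le\cM+\cG/4$. By \eqref{D}, $(1-2t)D\ge7\cG/16$. Since $Z=\ve-g-G$,
\[
t^2|Z|^2=\frac{t}{16}N(Z)^2\le\frac{3t}{16}\big(N(\ve)^2+|g|^2+\cG\big).
\]
Consequently,
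\[
n\|\wh S_*-S\|_n^2\le|g|^2+\cM-\frac{\cG}8+t\Big(2\la g,\ve\ra-\frac32|g|^2+N(\ve)^2\Big).
\]
Let $u=b/|b|$, with $u=0$ if $b=0$. We have
\begin{gather*}
|g|^2\ge\tfrac12|b|^2-|A\ve|^2,\qquad |A\ve|^2\le\la A\ve,\ve\ra,\\
2\la b,\ve\ra\le\tfrac14|b|^2+4\la u,\ve\ra^2 .
\end{gather*}
So the factor multiplying $t$ is at most $\Xi-|b|^2/2$, where
\[
\Xi=4\la u,\ve\ra^2+4\la A\ve,\ve\ra+N(\ve)^2\le9|\ve|^2 .
\]
With $\cH=t|b|^2/4+\cG/16$ we obtain
\begin{equation}\label{path}
n\|\wh S_*-S\|_n^2\le|g|^2+(\cM-\cH)+(t\Xi-\cH).
\end{equation}

\medskip\noindent\emph{Step 2: the cost of moving towards the data.}
We show that
\begin{equation}\label{cost}
\E(t\Xi-\cH)\le C\xi^*\sigma_*p .
\end{equation}
Suppose that $t\Xi>\cH$. Then $\ve\ne0$, $|b|^2\le4\Xi$ and $\cG\le\Xi$. Hence
\[
|Z-\ve|\le|b|+|A\ve|+|G|\le4\sqrt\Xi,\qquad N(Z)\le5\sqrt\Xi .
\]
If $|\ve|^2\ge64\,\Xi$, then $|Z|\ge|\ve|/2$ and so $t\le7\Xi/|\ve|^2$. Otherwise the same bound follows from $t\le1/16$. Also $t\Xi\le\Xi/16\le|\ve|^2$. Therefore, by Chebyshev's inequality,
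\[
\E(t\Xi-\cH)\le\frac{14\,\E\Xi^2}{n\varsigma}+\frac{n\varsigma}2\,\Pb\Big(|\ve|^2<\frac{n\varsigma}2\Big)\le\frac{14\,\E\Xi^2}{n\varsigma}+\frac{2m_4}{\varsigma}.
\]
Every nonrandom vector $a$ satisfies $\E\la a,\ve\ra^4\le3\xi^*(\E\la a,\ve\ra^2)^2$. Since $\E\la u,\ve\ra^2\le\min(\sigma_*,n\varsigma)$ and $\la A\ve,\ve\ra=\sum_j\mu(j)\zeta_j^2$, it follows that
\[
\E\la u,\ve\ra^4\le3\xi^*\sigma_*n\varsigma,\qquad \E\la A\ve,\ve\ra^2\le12\xi^*\varsigma^2v_n^2 .
\]
Moreover $\E N(\ve)^4\le pnm_4$ by \eqref{N}. Thus $\E\Xi^2\le C\xi^*\sigma_*p\,n\varsigma$, which proves \eqref{cost}.

\medskip\noindent\emph{Step 3: the gain.}
We show that $\cH$ dominates the last term in \eqref{M}, namely
\begin{equation}\label{gain}
h\sqrt{p\,m_4/n}\le C\sqrt{\xi^*}\,\sigma_*p+C(\xi^*)^{3/2}\,\E\cH .
\end{equation}
Note that
\begin{equation}\label{m4}
\sqrt{p\,m_4/n}=\sqrt{\xi^*p}\,|\sigma|_4^2/n\le\sigma_*\sqrt{\xi^*p/n}.
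\end{equation}
If $v_n>n/4$, then $h\le n\le16p$, and \eqref{gain} follows at once.

Let $v_n\le n/4$. Then $A_{ll}\le2v_n/n\le1/2$. The $l$th coordinate $Z_{0,l}$ of $Z_0$ is the sum of $X=(1-A_{ll})\ve_l$ and a variable independent of $X$. If $\wt X$ is an independent copy of $X$, then
\[
\E|Z_{0,l}|\ge\tfrac12\E|X-\wt X|\ge\tfrac12\E|X|\ge\frac{\sigma_l}{4\sqrt{\xi^*}},
\]
because $\E|\xi_1|\ge(\xi^*)^{-1/2}$ by H\"older's inequality. The norm $N$ is invariant under changes of sign, so it is nondecreasing in the absolute values of the coordinates. Jensen's inequality gives $\E N(Z_0)\ge N(\sigma)/(4\sqrt{\xi^*})$.

On the other hand, $|Z|\le|Z_0|$ by \eqref{D}, whence
\[
N(Z_0)\le N(Z)+|G|\le4\sqrt t\,|Z_0|+\sqrt{\cG}.
\]
As $\E|Z_0|^2\le|b|^2+n\varsigma$, the Cauchy--Schwarz inequality yields
\[
N(\sigma)^2\le C\xi^*\big((|b|^2+n\varsigma)\,\E t+\E\cG\big).
\]
With $\kappa=|b|^2/(|b|^2+n\varsigma)$ this implies
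\begin{equation}\label{kappa}
\kappa N(\sigma)^2\le C\xi^*\,\E\cH .
\end{equation}

The minimum defining $N(\sigma)$ is attained at a decomposition $\sigma=\sigma^{(1)}+\sigma^{(2)}$ with $0\le\sigma^{(i)}_l\le\sigma_l$. For its first part,
\[
p^{1/4}|\sigma^{(1)}|_4\le(p\sigma_*)^{1/4}|\sigma^{(1)}|^{1/2}\le\sqrt{p\sigma_*}+|\sigma^{(1)}| .
\]
Hence $\sqrt p\,|\sigma|_4^2\le2N(\sigma)^2+2p\sigma_*$. By \eqref{h},
\[
h\le v_n+\min(n,|b|^2/\varsigma)\le\sqrt{np}+2n\kappa .
\]
Combining the last two bounds with \eqref{m4} and \eqref{kappa}, we get \eqref{gain}.

\medskip
Finally, take $L=C_0(\xi^*)^3$ in \eqref{M}, with a large enough absolute constant $C_0$. By \eqref{gain}, $\E(\cM-\cH)\le C\e^L\sigma_*p$. Since $\E|g|^2=R(\mu)$, the theorem follows from \eqref{path}, \eqref{cost} and \eqref{Rmu}. \qed

\subsection{Proof of Theorem~\ref{T2}}\label{S.low}

By scaling we take $\sigma_*=1$. We observe $z=FY=\theta+\zeta$, where $\theta$ is an arbitrary vector. Let $\wt\theta$ be an estimator of $\theta$, and let $\mathcal E$ be the supremum in the theorem multiplied by $n$. We may assume that it is finite. We give one family with $\mathcal E\ge(\ln\nu)/128$ and another with $\mathcal E\ge v^2/(36n)$. The one with the larger bound proves the theorem.

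\medskip\noindent\emph{First construction.}
The noise variance is $1$. Put
\[
k=\min(v,\lfloor\log_2\nu\rfloor),\qquad m=\min\big(\lfloor n/k\rfloor,\lfloor\nu^{1/k}\rfloor-1\big)\ge1,
\]
and $a^2=2+\ln m$. Split the first $km$ coordinates into $k$ blocks of size $m$. Let $\Lambda$ consist of the $0$--$1$ vectors with at most one $1$ in each block and zeros elsewhere. It has $(m+1)^k\le\nu$ elements.

We choose the blocks of $\theta$ independently and set its other coordinates to zero. A block is zero with probability $31/32$. Otherwise one uniformly chosen coordinate equals $a$ and the rest are zero. The projection on the support of $\theta$ belongs to $\Lambda$, so the prior mean of $\min_\Lambda R$ is at most $k/32$.

Consider one block, the others acting as independent randomization. We use a change of measure as in \cite{BL}. Let $u^2$ be the risk on this block when it is zero. The likelihood ratio of each of the $m$ alternatives has second moment $\e^{a^2}=\e^2m$ under the null. By the Cauchy--Schwarz inequality, the average risk under the alternatives is at least
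\[
a^2-\frac{2a}{m}\,u\sqrt{m\cdot\e^2m}=a^2-2\e au .
\]
So the block contributes to the Bayes excess risk at least
\[
\frac1{32}\big(31u^2+a^2-2\e au-1\big)\ge\frac{a^2}{32}\Big(\frac12-\frac{\e^2}{31}\Big)\ge\frac{a^2}{128}.
\]
It remains to check that $ka^2\ge\ln\nu$. This is clear if $k=\lfloor\log_2\nu\rfloor$. If $k=v$, then $2\le\nu^{1/v}\le\e n/v$. Hence $m\ge\nu^{1/v}/(2\e)$ and $a^2\ge(\ln\nu)/v$.

\medskip\noindent\emph{Second construction.}
Let $\Lambda$ consist of $0$ and the indicator of $\{1,\dots,v\}$. If $\theta=0$ and the noise variance is $1$, then $z$ is standard Gaussian and $\min_\Lambda R=0$. Hence $u^2:=\E|\wt\theta|^2\le\mathcal E$.

Now let the $\theta_j$ be i.i.d.\ $\mathcal N(0,3/4)$ and let the noise variance be $1/4$. Again $z$ is standard Gaussian, and $\E(\theta\mid z)=3z/4$. The Bayes risk of $\wt\theta$ is therefore at least $3n/4-3u\sqrt n/2$. That of the projection equals $3n/4-v/2$. Thus
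\[
\mathcal E\ge\max\big(u^2,\ v/2-3u\sqrt n/2\big)\ge v^2/(36n),
\]
as one sees by comparing $u$ with $v/(6\sqrt n)$. \qed

\subsection{Proof of Theorem~\ref{T3}}

We repeat Step~1 above with $\lambda$ in place of $\bar\lambda$, and with $\mu=\lambda_0$, $\wh w=\check w$, $t=0$. Let $T=\sum_\lambda\check w_\lambda\tr(\lambda-\lambda_0)$, so that $|T|\le v_n$. For the criterion \eqref{J2}, inequality \eqref{D} becomes $D\ge\cG/2+2\wh\varsigma_nT$. Then \eqref{id} gives
\[
n\|\check S-S\|_n^2\le|g|^2+\cM+2v_n|\wh\varsigma_n-\varsigma|,
\]
where $\cM$ is taken over $\Gamma=\Lambda-\lambda_0$. By Lemma~\ref{A3},
\[
\sum_j\lambda_0^2(j)(\varsigma-\varsigma_{j,n})\le|\lambda_0|\sqrt{\sigma_*\varsigma}\le\tfrac12\big(\varsigma|\lambda_0|^2+\sigma_*\big).
\]
Together with \eqref{R} and \eqref{h} this shows that $\varsigma h\le2R(\lambda_0)+\sigma_*$. Since $h\le n$,
\[
h\sqrt{p\,m_4/n}\le\sqrt{\xi^*\sigma_*p\,\big(2R(\lambda_0)+\sigma_*\big)} .
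\]
Now \eqref{M} with $p=2+\ln\nu$ and $L=1$ gives $\E\cM\le\rho R(\lambda_0)+C\xi^*\sigma_*p/\rho$. \qed

\subsection{Proof of Theorem~\ref{T4}}

By \eqref{R} and Lemma~\ref{A4}, truncation increases $R(\lambda)$ by at most
\[
\sum_{j>d}\theta_j^2\le nr/(4d^2)\le r/4 .
\]
The truncated family has at most $\nu$ elements, and its traces are at most $d\le2\sqrt n$. It remains to apply Theorem~\ref{T1}. \qed

\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\section{Appendix}

Below, $\wt\ve$ is an independent copy of $\ve$, and $s,\wt s$ are vectors of independent random signs, independent of everything else. We use the symmetrization inequality $\E\Phi(\ve)\le\E\Phi(2s\ve)$ for convex $\Phi$. The Frobenius norm is denoted by $|\cdot|_F$, and
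\[
\cU_p=\{u\in\bbr^n:\ |u|^2\le p,\ |u|_\infty\le1\}.
\]

\subsection{Proof of \eqref{lin}}

If a random vector $V$ satisfies $\E\exp\la V,\gamma\ra\le\exp(\tau|\gamma|^2)$ for all $\gamma$, then for $c>0$
\begin{equation}\label{sg}
\E\max_{\gamma\in\Gamma}\big(\la V,\gamma\ra-c|\gamma|^2\big)\le\tau p/c .
\end{equation}
This follows from Jensen's inequality for the function $\exp(cx/\tau)$.

We may assume $h>0$. Replace $\ve$ by $2s\ve$, put $q=\e^{-L}$, and split each $\ve_l$ according to whether $\ve_l^2\le\sigma_*/q$. We assign $|\gamma|^2/2$ to each of the two parts. By \eqref{sg}, the bounded part contributes at most $4\sigma_*p/q$.

The other part of $s_l\ve_l$ is nonzero with probability at most $q$. So it has the law of $\chi_l\eta_l$, where all the factors are independent, $\chi_l=\pm1$ with probability $q/2$ each, $\chi_l=0$ otherwise, and
\[
\E\eta_l^2\le\sigma_*/q,\qquad \E\eta_l^4\le\E\ve_l^4/q .
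\]
Sparse signs satisfy the following inequality of Kearns--Saul type \cite{KS}:
\begin{equation}\label{ks}
\E\e^{x\chi_l}\le\exp(2x^2/L).
\end{equation}
Indeed, for $|x|\ge L/2$ the left side is at most $\e^{|x|}$. For $|x|\le L/2$ it is at most $1+qx^2\e^{|x|}/2\le1+x^2/L$.

Let $a_l$ be the columns of $HF$, so that $|a_l|^2\le2h/n$. Put
\[
V=2\sum_l\chi_l\eta_la_l,\qquad B=\sum_l\eta_l^2a_la_l' .
\]
Then $\E B\preceq(\sigma_*/q)I$ and $\E|B-\E B|_F^2\le4m_4h^2/(qn)$. Fix $x>0$, and let $P$ project on the eigenvectors of $B$ whose eigenvalues exceed $\tau=2\sigma_*/q+x$. For such a unit eigenvector $w$, with eigenvalue $\beta$, we have $w'(B-\E B)w\ge\beta/2$ and $\beta\le\beta^2/x$. Thus $\tr(PB)\le4|B-\E B|_F^2/x$, and
\[
\E|PV|^2=4q\,\E\tr(PB)\le\frac{64\,m_4h^2}{nx}.
\]
Given $\eta$, the vector $(I-P)V$ satisfies the assumption of \eqref{sg} with constant $8\tau/L$, by \eqref{ks}. Since $\la PV,\gamma\ra\le|PV|^2+|\gamma|^2/4$, we get
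\[
\E\max_{\gamma\in\Gamma}\Big(\la V,\gamma\ra-\frac{|\gamma|^2}2\Big)\le\frac{64\,m_4h^2}{nx}+\frac{32p}{L}\Big(\frac{2\sigma_*}q+x\Big).
\]
The choice $x=h\sqrt{m_4L/(np)}$ gives \eqref{lin}. \qed

\subsection{Proof of \eqref{quad}}

We separate the diagonal and off-diagonal parts of $\sum_j\gamma_j\zeta_j^2=\ve'A_\gamma\ve$ and assign $\varsigma|\gamma|^2/48$ to each.

The centered diagonal part is $\la\gamma,\Delta\ra$, with $\Delta_j=\sum_lF_{jl}^2\ve_l^2-\varsigma$. By Lemma~\ref{A3} and the bound $\sum_jF_{jl}^4\le2/n$, we have $\E|\Delta|^2\le3m_4$. This part therefore contributes at most $12\,\E|\Delta|^2/\varsigma\le36\,\xi^*\sigma_*$.

For the off-diagonal part we use the standard decoupling argument. A sum over $l\ne k$ equals four times the mean, over a uniform random subset $I$, of the sum over $l\in I$, $k\notin I$. For fixed $I$ the factors $\ve_k$ may be replaced by $\wt\ve_k$. The result is a conditional expectation of $\ve'A_\gamma\wt\ve$. The maximum being convex, Jensen's inequality and two symmetrizations bound the off-diagonal contribution by
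\begin{equation}\label{dec}
\E\max_{\gamma\in\Gamma}\Big(16X_\gamma-\frac{\varsigma|\gamma|^2}{48}\Big),
\end{equation}
where $X_\gamma=s'B_\gamma\wt s$ and $B_\gamma=\diag(\ve)A_\gamma\diag(\wt\ve)$.

We condition on $\ve,\wt\ve$ and use the upper half of Lata\l a's moment estimate for Rademacher chaos \cite{La}. It implies that, for every real matrix $B$ and every $p\ge2$,
\begin{equation}\label{lat}
\big(\E|s'B\wt s|^p\big)^{1/p}\le C\Big(\sqrt p\,|B|_F+\max_{u,\wt u\in\cU_p}u'B\wt u\Big).
\end{equation}
Each row and column of $A_\gamma$ has squared norm at most $2|\gamma|^2/n$. Hence
\[
|B_\gamma|_F^2\le|\gamma|^2\big(|\ve|_4^4+|\wt\ve|_4^4\big)/n .
\]

For $u\in\cU_p$ put $U=F(u\ve)$, $T^2=\sum_j|\gamma_j|U_j^2$ and $\vartheta_j=|\gamma_j|U_j$. Then $T^2=\la u\ve,F'\vartheta\ra$ and $|\vartheta|\le T$. H\"older's inequality gives $|\vartheta|_{4/3}\le|\gamma|^{1/2}T$. By Lemma~\ref{A1},
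\[
T\le15\sqrt{\sigma_*p}+\Omega\,p^{1/4}|\gamma|^{1/2}.
\]
The same holds for the quantity $\wt T$ built from $\wt u$ and $\wt\ve$, and $u'B_\gamma\wt u\le T\wt T$. So \eqref{lat} shows that the conditional $L_p$ norm of $X_\gamma$ is at most
\[
\tau_\gamma=C\big(\sigma_*p+\sqrt p\,\Omega_1|\gamma|\big),
\]
where $\Omega_1$ depends only on $\ve,\wt\ve$ and $\E\Omega_1^2\le Cm_4$.

The variable $\chi=\max_\gamma|X_\gamma|/\tau_\gamma$ has conditional $p$th moment at most $\e^p$. Hence $\E(\chi^2\mid\ve,\wt\ve)\le\e^2$. The maximum in \eqref{dec} does not exceed
\[
C\chi\sigma_*p+C\chi^2p\,\Omega_1^2/\varsigma,
\]
whose expectation is at most $C\xi^*\sigma_*p$. \qed

\subsection{Technical lemmas}

The first lemma is in the spirit of the theorems of Bourgain \cite{Bo} and Talagrand \cite{Ta} on random subsets of bounded orthonormal systems. We need it for heavy-tailed weights, without logarithmic factors and for all $p$, and we give a direct proof.

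\begin{lemma}\label{A1}
For every $p\ge2$ there is a function $\Omega\ge0$ of $\ve$, with $\E\Omega^4\le Cm_4$, such that almost surely, for all $u\in\cU_p$ and $\vartheta\in\bbr^n$,
\[
\la u\ve,F'\vartheta\ra\le15\sqrt{\sigma_*p}\,|\vartheta|+\Omega\,p^{1/4}|\vartheta|_{4/3}.
\]
\end{lemma}

\begin{proof}
Put $K(z)=\max_{u\in\cU_p}\la u,z\ra$. This norm is nondecreasing in each $|z_l|$, and $K(z)\le\sqrt p\,|z|$.

\emph{Fixed weights.} Let $c_1,\dots,c_n\ge0$ be nonrandom and not all zero, and let $M^4=n^{-1}\sum_lc_l^4$. Let $\delta_l$ be independent Bernoulli variables with parameter $1/2$, and write $z=z(\vartheta)=c\,F'\vartheta$. We claim that there is $W=W(c,\delta)\ge0$, with $\E W^4\le CM^4p$, such that
\begin{equation}\label{claim}
K(\delta z)\le14\sqrt p\,|(\one-\delta)z|+W\qquad\text{whenever }|\vartheta|_{4/3}\le1 .
\end{equation}

Relabel the indices so that $c_l$ is nonincreasing. For $k=1,2,4,\dots$ let $I_k=\{l\le n:k\le l<2k\}$. For $l\in I_k$ we have $c_l^4\le nM^4/k$. So $z_l=\la a_l,\vartheta\ra$ with $|a_l|_4\le b_k:=\sqrt2\,Mk^{-1/4}$. For $t>0$ define
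\[
W_k(t)=\sup_{|\vartheta|_{4/3}\le1}\Big(\sum_{l\in I_k}\big(\delta_l1_{\{|z_l|>3t\}}-3(1-\delta_l)1_{\{|z_l|>t\}}\big)\Big)_+ .
\]
Clearly $W_k(t)\le k$, and $W_k(t)=0$ for $t\ge b_k$.

For $t<b_k$ put $d=\lfloor3b_k^2/t^2\rfloor$. By Lemma~\ref{A2}, each $z(\vartheta)$ is uniformly within $t$ on $I_k$ of one of at most $\binom{2k+d}{d}$ nonrandom vectors $\wt z$. The set $E=\{l\in I_k:|\wt z_l|>2t\}$ contains the indices in $I_k$ with $|z_l|>3t$, and $|z_l|>t$ on $E$. Hence
\[
W_k(t)\le\max_E\Big(\sum_{l\in E}(4\delta_l-3)\Big)_+ .
\]
Since $\E\exp((4\delta_l-3)/2)<1$, it follows that
\[
\Pb(W_k(t)>x)\le\binom{2k+d}{d}\e^{-x/2},\qquad x\ge0 .
\]
If $d\le k$, then $1+\ln\binom{2k+d}{d}\le Cd^{3/4}k^{1/4}$. If $d>k$, then $k\le d^{3/4}k^{1/4}$. In all cases, with $t_k=Mk^{-3/4}$,
\begin{equation}\label{Wk}
\|W_k(t)\|_{L_4}\le Ck\min\big(1,(t_k/t)^{3/2}\big).
\end{equation}

Let $t_*=Mp^{-3/4}$ and
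\[
W_0=\sum_k\int_0^\infty W_k(t)\min(t/t_*,1)\,dt .
\]
By \eqref{Wk} and Minkowski's inequality, the $k$th term has $L_4$ norm at most
\[
C\min\big(kt_k,\ kt_k^{3/2}t_*^{-1/2}\big)=CM\min\big(k^{1/4},\ p^{3/8}k^{-1/8}\big).
\]
Summing over dyadic $k$, we get $\|W_0\|_{L_4}\le CMp^{1/4}$.

For $\beta\ge t_*$ consider Huber's function
\[
\Psi_\beta(y)=\max_{|a|\le1}\Big(ay-\frac{\beta a^2}2\Big)=\int_0^\infty1_{\{|y|>t\}}\min(t/\beta,1)\,dt\le\frac{y^2}{2\beta}.
\]
A change of variable gives $\Psi_\beta(y)\le9\int_0^\infty1_{\{|y|>3t\}}\min(t/\beta,1)\,dt$. By the definition of $W_k(t)$, therefore,
\begin{align*}
K(\delta z)&\le\frac{\beta p}2+\sum_l\delta_l\Psi_\beta(z_l)\le\frac{\beta p}2+27\sum_l(1-\delta_l)\Psi_\beta(z_l)+9W_0\\
&\le\frac{\beta p}2+\frac{27}{2\beta}|(\one-\delta)z|^2+9W_0 .
\end{align*}
Taking $\beta=t_*+|(\one-\delta)z|/\sqrt p$, we obtain \eqref{claim} with $W=Mp^{1/4}/2+9W_0$. For $c=0$ the claim holds with $W=0$.

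\emph{Random weights.} Let $c_l=\max(|\ve_l|,|\wt\ve_l|)$. Let $\delta_l$ be the indicator of $|\ve_l|>|\wt\ve_l|$, ties being broken by independent fair coins. By exchangeability, given $c$, the $\delta_l$ are independent Bernoulli variables with parameter $1/2$. Moreover,
\[
|\ve_l|\le\delta_lc_l+|\wt\ve_l|,\qquad (1-\delta_l)c_l\le|\wt\ve_l| .
\]
So \eqref{claim} and homogeneity give, for all $\vartheta$,
\[
K(\ve\,F'\vartheta)\le15\sqrt p\,|\wt\ve\,F'\vartheta|+W|\vartheta|_{4/3},\qquad \E W^4\le Cp\,m_4 .
\]
Take the conditional expectation given $\ve$ and use $\E|\wt\ve\,F'\vartheta|\le\sqrt{\sigma_*}\,|\vartheta|$. This proves the inequality, with $\Omega=p^{-1/4}\E(W\mid\ve)$, for all rational $\vartheta$, and by continuity for all $\vartheta$.
\end{proof}

The next lemma is a version of the covering bound of Zhang \cite{Zh}, and its proof follows his perceptron argument.

\begin{lemma}\label{A2}
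Let $a_1,\dots,a_k\in\bbr^n$ satisfy $|a_l|_4\le b$, where $b>0$. Let $t>0$ and $d=\lfloor3b^2/t^2\rfloor$. There is a set of at most $\binom{2k+d}{d}$ vectors such that, for every $\vartheta$ with $|\vartheta|_{4/3}\le1$, one of them, $\wt\vartheta$, satisfies $\max_l|\la a_l,\vartheta-\wt\vartheta\ra|\le t$.
\end{lemma}

\begin{proof}
Let $\psi(w)=|w|_4^2/2$. Differentiating twice and applying the Cauchy--Schwarz inequality, we find
\[
\psi(w+a)\le\psi(w)+\la\nabla\psi(w),a\ra+\tfrac32|a|_4^2 .
\]
Start from $w=0$. As long as some $a\in\{\pm a_1,\dots,\pm a_k\}$ satisfies $\la a,\vartheta-\nabla\psi(w)\ra>t$, replace $w$ by $w+ta/(3b^2)$. Each step decreases $\psi(w)-\la w,\vartheta\ra$ by at least $t^2/(6b^2)$. This quantity starts at $0$ and is never below $-1/2$, so there are at most $d$ steps. The final $w$ is determined by a multiset of at most $d$ elements chosen from $2k$, and $\wt\vartheta=\nabla\psi(w)$ has the required property.
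\end{proof}

\subsection{Properties of the trigonometric basis}

\begin{lemma}\label{A3}
We have $\sum_j(\varsigma_{j,n}-\varsigma)^2\le|\sigma|_4^4/n\le\min(m_4,\sigma_*\varsigma)$.
\end{lemma}

\begin{proof}
Note that $\varsigma_{j,n}-\varsigma=(\sigma^2,\phi_j^2-1)_n$. This vanishes for $j=1$. For $j=2k$ and $j=2k+1$ it equals $\pm(\sigma^2,\cos(4\pi k\,\cdot))_n$. As $n$ is odd, the functions $\sqrt2\cos(4\pi kx)$, $1\le k\le(n-1)/2$, are orthonormal on the design. The result follows from Bessel's inequality.
\end{proof}

\begin{lemma}\label{A4}
If $S\in W^1_r$, then $\sum_{j>d}\theta_j^2\le nr/(4d^2)$ for every $d\ge1$.
\end{lemma}

\begin{proof}
Put $x_0=0$. By periodicity, Parseval's identity and the Cauchy--Schwarz inequality,
\[
\sum_j4\sin^2\Big(\frac{\pi\lfloor j/2\rfloor}{n}\Big)\theta_j^2=\sum_{l=1}^n\big(S(x_l)-S(x_{l-1})\big)^2\le\frac rn .
\]
For $d<j\le n$ the sine is at least $2\lfloor j/2\rfloor/n\ge d/n$.
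\end{proof}

\end{document}
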